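\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Strain-limiting dynamic fracture]{A short existence proof for strain-limiting dynamic fracture problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Patel's existence theorem for phase-field dynamic fracture in a strain-limiting viscoelastic solid, in every dimension $d\ge2$. We recover the regularity of the solution, the integrable stress, the minimisation property and the energy-dissipation inequality, with equality for Dirichlet boundary conditions. The proof uses no discretisation and a single passage to the limit. The phase-field function solves an ordinary differential equation, and one truncation of the viscosity serves both to regularise the problem and to identify the limit. Uniqueness for the Dirichlet problem follows as well. A separate short argument gives the companion result for constitutive relations with $p$-growth.
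\end{abstract}
\maketitle

\section{Introduction}

This note concerns crack growth in a viscoelastic body whose strain cannot exceed a fixed threshold. In the implicit constitutive theory of Rajagopal \cite{R}, the displacement $\bu$ and stress $\bT$ of such a body may be related by
\begin{equation}\label{law}
\beps(\bu_t+\alpha\bu)=F(\bT):=\frac{\bT}{(1+|\bT|^a)^{1/a}},
\end{equation}
where $\beps$ is the symmetric gradient and $\alpha,a>0$. The strain then stays bounded at a crack tip, but the energy controls the stress only in $L^1$.

For linear materials, Larsen, Ortner and S\"uli \cite{LOS} proved existence for a dynamic model in which the crack is represented by a phase-field function $v$. Caponi \cite{C} studied a variant with a rate-dependent term in $H^k$. For \eqref{law} without fracture, Beck, Bul\'i\v{c}ek, M\'alek and S\"uli \cite{BBMS} found integrable stresses in the static problem, up to a penalisation on the Neumann boundary. Their method of weighted estimates and renormalisation was extended to evolution problems in \cite{BPSS1,BPSS2,BHM}. Patel \cite{P} joined these two lines of work; see also the thesis \cite{Pth} and, for cracked domains, \cite{CCS}.

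The principal result of \cite{P} is the existence of weak energy solutions of the fracture problem with the relation \eqref{law}. Its proof regularises $F$, modifies the Neumann data and discretises in time. After two limits, the momentum equation is identified by an argument imported from \cite{BPSS2}. The energy equality then needs strong convergence of the stresses and of the elastic energy densities, and a boundary layer estimate. We know of no other proof.

Our starting point is to invert \eqref{law}. With $\bE=\beps(\bu_t+\alpha\bu)$,
\begin{equation}\label{nu}
\bT=\nu(|\bE|)\bE,\qquad \nu(r)=(1-r^a)^{-1/a}\ \ (r<1),\qquad \nu(r)=\infty\ \ (r\ge1).
\end{equation}
We call $\nu$ the viscosity and regularise by replacing it with $\min\{\nu,n\}$. The data are not changed. Three observations then shorten the proof.
\begin{enumerate}
\item[(1)] Every solution satisfies $|\beps(\alpha\bu)|\le\kappa$ for a constant $\kappa<1$ known in advance, so the elastic energy can be cut off at $\kappa$ from the outset. The conditions on $v$ become a Lipschitz differential equation in $H^k$, which contains both the minimisation problem and the phase-field part of the energy equality.
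\item[(2)] One stability estimate gives the existence of the approximations, their regularity in time, and uniqueness. Regularity in space is an elliptic estimate at fixed time.
\item[(3)] Truncate the viscosity again at a level $m<n$. At each point, the new stress equals either the old one or $m\bE$. Its divergence is therefore explicit, and one use of the Cauchy--Schwarz inequality identifies the limiting equation (Proposition \ref{prop:eq}).
\end{enumerate}

Several ingredients are borrowed. The weighted spatial estimate and its test function come from \cite{BBMS,BPSS2,P}, and the bound by $\kappa$ appears in \cite[Proposition 3.5]{P}. Observation (3) is a simplified form of the renormalisation in \cite{BBMS}. Cutting off a coefficient is a classical device for quasilinear equations. Viscous damage laws have been written as differential equations involving a projection, for example in \cite{B}, and coupled to viscoelasticity by contraction, for example in \cite{HSS}. Our contribution is the way these are combined, and in particular the argument in (3).

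Section \ref{sec:aux} collects the standard tools. Section \ref{sec:sl} states and proves the main theorem. Section \ref{sec:p}, which is independent of that proof, treats the other existence result of \cite{P}, for $p$-growth. No result from the fracture or strain-limiting literature is used in the proofs.

\subsection{Notation and auxiliary results}\label{sec:aux}
Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain and $Q=(0,T)\times\Omega$. The sets $\Gamma_D\ne\emptyset$ and $\Gamma_N$ are disjoint and relatively open in $\partial\Omega$, with dense union. The parameters $\alpha,a,\epsilon,\eta>0$ are fixed, and repeated indices are summed.

We write $W^{1,q}_D(\Omega)$ for the closure in $W^{1,q}(\Omega)$ of the smooth functions vanishing on $\Gamma_D$. For $1<q<\infty$, Korn's inequality $\|\bz\|_{1,q}\le C\|\beps(\bz)\|_q$ holds on $W^{1,q}_D(\Omega)^d$. We set
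\[
H=L^2(\Omega)^d,\qquad V=W^{1,2}_D(\Omega)^d,\qquad Z=\{\bz\in W^{1,2}_0(\Omega)^d:\beps(\bz)\in L^\infty\}.
\]
The inner products of $H$ and $H^k(\Omega)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_{k,2}$, and the norm of $V^*$ is $\|\cdot\|_*$. The sets $H^k_D$ and $H^k_{D+1}$ consist of the functions in $H^k(\Omega)$ equal to $0$ and $1$, respectively, on $\Gamma_D$. The space $C^1_D(\overline\Omega)^d\subset V$ consists of the $C^1$ fields vanishing on $\Gamma_D$. Their traces on $\partial\Omega$ form the space $C^1_0(\Gamma_N)^d$, with the quotient norm. The notation $L^\infty_{w^*}$ refers to essentially bounded, weakly-* measurable maps.

Given a displacement $\bu$, we always write
\[
\bw=\bu_t+\alpha\bu,\qquad \bE=\beps(\bw),\qquad Y_{\bu}=\|\bw\|_2^2+\alpha^2\|\bu\|_2^2,
\]
and similarly with indices or tildes. Direct computation gives
\begin{align}
\alpha\bu(t)&=\mathrm e^{-\alpha t}\alpha\bu(0)+\int_0^t\alpha\mathrm e^{-\alpha(t-s)}\bw(s)\dd s,\label{memory}\\
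\langle\bu_{tt},\bw\rangle&=\tfrac12Y_{\bu}'-\alpha Y_{\bu}+2\alpha^3\|\bu\|_2^2.\label{inertia}
\end{align}

We use the basic theorem on monotone evolution equations; see \cite[Chapter 2]{L} or \cite[Section III.4]{S}. The substitution $U=\mathrm e^{\omega t}\hat U$ reduces it to the case $\omega=0$.

\begin{theorem}\label{thm:lions}
Let $\mathbb V\subset\mathbb H\subset\mathbb V^*$ be a Gelfand triple of separable Hilbert spaces. Let $A(t):\mathbb V\to\mathbb V^*$ be measurable in $t$ and uniformly Lipschitz, with $A(t)0=0$ and
\[
\langle A(t)U-A(t)\tilde U,U-\tilde U\rangle\ge c\|U-\tilde U\|_{\mathbb V}^2-\omega\|U-\tilde U\|_{\mathbb H}^2
\]
for some $c>0$ and $\omega\ge0$. For every $L\in L^2(0,T;\mathbb V^*)$ and every initial value in $\mathbb H$, the equation $U_t+A(t)U=L$ has a unique solution in $L^2(0,T;\mathbb V)\cap W^{1,2}(0,T;\mathbb V^*)$.
\end{theorem}

The following standard approximation result is proved in the Appendix.

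\begin{lemma}\label{lem:dense}
Every $\bz\in Z$ is the limit in $W^{1,2}(\Omega)^d$ of fields $\bz_j\in C_c^\infty(\Omega)^d$ with $\sup_j\|\beps(\bz_j)\|_\infty<\infty$.
\end{lemma}

\section{The strain-limiting fracture problem}\label{sec:sl}

Let $b(v)=\max\{v,0\}^2+\eta$. The relation \eqref{law} is coupled with
\[
\bu_{tt}=\diver(b(v)\bT)+\bff\ \text{ in }Q,\qquad \bu=\mathbf 0,\ v=1\ \text{ on }\Gamma_D,\qquad b(v)\bT\mathbf n=\bg\ \text{ on }\Gamma_N.
\]
The load is $\langle l,\bz\rangle=\int_\Omega\bff\cdot\bz\dd x+\int_{\Gamma_N}\bg\cdot\bz\dd S$. The potential of $F^{-1}$ is $\varphi^*(\bE)=\int_0^{|\bE|}r\nu(r)\dd r$, and the elastic, surface and total energies are
\begin{gather*}
\mathcal E(\bu,v)=\int_\Omega\frac{b(v)}\alpha\varphi^*(\beps(\alpha\bu))\dd x,\qquad
\mathcal H(v)=\frac1{4\epsilon}\|1-v\|_2^2+\epsilon\|\nabla v\|_2^2,\\
\mathcal F(t)=\tfrac12\|\bu_t(t)\|_2^2+\mathcal E(\bu(t),v(t))+\mathcal H(v(t))-\langle l(t),\bu(t)\rangle.
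\end{gather*}
Fix an integer $k>\frac d2+1$, so that $H^k(\Omega)\subset C^1(\overline\Omega)$. With $\bw_0=\bu_1+\alpha\bu_0$, we make the following assumptions.
\begin{enumerate}
\item[(A1)] $v_0\in H^k_{D+1}$, $\bu_0,\bu_1\in V$, $\bu_0\in W^{2,2}_{loc}(\Omega)^d$, and
\[
C_*:=\max\{\|\beps(\alpha\bu_0)\|_\infty,\|\beps(\bw_0)\|_\infty\}<1.
\]
\item[(A2)] $l\in W^{1,2}(0,T;V^*)$ and $\bff\in L^2(0,T;L^2_{loc}(\Omega)^d)$.
\item[(A3)] There is $\bu_2\in H$ such that, for all $\bz\in V$,
\[
(\bu_2,\bz)+\int_\Omega b(v_0)F^{-1}(\beps(\bw_0)):\beps(\bz)\dd x=\langle l(0),\bz\rangle.
\]
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)}. There exist
\begin{itemize}
\item $\bu\in W^{2,\infty}(0,T;H)\cap W^{2,2}(0,T;V)\cap W^{1,2}(0,T;W^{2,2}_{loc}(\Omega)^d)$, so that $\bu\in C^1([0,T];V)$,
\item $\bT\in L^\infty(0,T;L^1(\Omega)^{d\times d})$ and $\tilde\bg\in L^\infty_{w^*}(0,T;(C^1_0(\Gamma_N)^d)^*)$,
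\item $v\in C^1([0,T];H^k(\Omega))$ with values in $H^k_{D+1}$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(i)] $(\bu,\bu_t,v)(0)=(\bu_0,\bu_1,v_0)$, $v_t\le0$, and \eqref{law} holds a.e.\ in $Q$.
\item[(ii)] For every $t$, the function $v(t)$ is the unique minimiser of
\[
y\mapsto\mathcal E(\bu(t),y)+\mathcal H(y)+(y,v_t(t))_{k,2}\quad\text{on }\{y\in H^k_{D+1}:y\le v(t)\}.
\]
\item[(iii)] For a.e.\ $t$ and every $\bz\in Z$,
\begin{equation}\label{weak}
(\bu_{tt},\bz)+\int_\Omega b(v)\bT:\beps(\bz)\dd x=\langle l,\bz\rangle.
\end{equation}
For $\bz\in C^1_D(\overline\Omega)^d$, the same holds with right-hand side $\langle l,\bz\rangle-\langle\tilde\bg,\bz\rangle$.
\item[(iv)] For every $t$,
\begin{equation}\label{energy}
\begin{aligned}
&\mathcal F(t)+\int_0^t\|v_t\|_{k,2}^2+\langle l_t,\bu\rangle\dd s\\
&\qquad+\int_0^t\!\!\int_\Omega b(v)\big[\bT-F^{-1}(\beps(\alpha\bu))\big]:\beps(\bu_t)\dd x\dd s\le\mathcal F(0).
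\end{aligned}
\end{equation}
If $\Gamma_N=\emptyset$, then $\tilde\bg=0$ and equality holds.
\item[(v)] If $\delta>0$ and $a+\delta<\frac2d$, then $\bT\in L^{1+\delta}(0,T;L^{1+\delta}_{loc}(\Omega)^{d\times d})$.
\end{enumerate}
If $\Gamma_N=\emptyset$, only one triple $(\bu,\bT,v)$ of this regularity satisfies \textup{(i)--(iv)}.
\end{theorem}

\begin{remark}
This contains the assertions about the solution in Theorem 3.2, Propositions 3.5 and 3.6, Lemma 3.10 and Corollary 3.7 of \cite{P}. Uniqueness and the continuity of $v_t$ are additional. Besides (A1), the hypotheses there are $l\in W^{2,1}(0,T;V^*)$, $\bff\in L^2(0,T;W^{1,2}_{loc})$, $\bw_0\in W^{2,2}$, and $\bg(0)=b(v_0)F^{-1}(\beps(\bw_0))\mathbf n$ on $\Gamma_N$. They imply (A2) and, by Green's formula, (A3) with
\[
\bu_2=\diver\big(b(v_0)F^{-1}(\beps(\bw_0))\big)+\bff(0).
\]
Here $\bff(0)\in H$ is understood. This condition is not listed in \cite{P}, but it is used there in the proof of Proposition 3.3, and it cannot be dropped. Remark \ref{rem:conv} shows this, and also gives the analogues for our approximations of the convergence statements in \cite{P}.
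\end{remark}

We first construct the approximations, then bound them independently of $n$, and finally let $n\to\infty$. Constants $c,C>0$ do not depend on $n$.

\subsection{The regularised problem}
For $1\le n\le\infty$, put
\[
\nu_n=\min\{\nu,n\},\qquad G_n(\bE)=\nu_n(|\bE|)\bE.
\]
The map $G_n$ is globally Lipschitz for finite $n$, and $G_\infty=F^{-1}$ on the open unit ball.

\begin{lemma}\label{lem:alg}
Suppose that $\lambda=\nu_n(|\bE|)$ and $\tilde\lambda=\nu_n(|\tilde\bE|)$ are finite, and let $\beta,\tilde\beta\ge\eta$. Then
\begin{align}
(G_n(\bE)-G_n(\tilde\bE)):(\bE-\tilde\bE)&\ge\tfrac12(\lambda+\tilde\lambda)|\bE-\tilde\bE|^2,\label{mono}\\
(\beta G_n(\bE)-\tilde\beta G_n(\tilde\bE)):(\bE-\tilde\bE)&\ge\tfrac\eta2|\bE-\tilde\bE|^2-\tfrac1{2\eta}|\beta-\tilde\beta|^2\tilde\lambda|\tilde\bE|^2.\label{mono2}
\end{align}
\end{lemma}

\begin{proof}
As for the $p$-Laplacian, the two sides of \eqref{mono} differ by $\frac12(\lambda-\tilde\lambda)(|\bE|^2-|\tilde\bE|^2)$. This is non-negative because $\nu_n$ is non-decreasing. Hence the left-hand side of \eqref{mono2} is at least
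\[
\tfrac\eta2(\lambda+\tilde\lambda)|\bE-\tilde\bE|^2-|\beta-\tilde\beta|\,\tilde\lambda|\tilde\bE|\,|\bE-\tilde\bE|.
\]
Now apply Young's inequality and use $\lambda\ge1$.
\end{proof}

We begin with the momentum equation for a given coefficient $\beta\in L^\infty(Q)$, $\beta\ge\eta$:
\begin{equation}\label{reg}
\langle\bu_{tt},\bz\rangle+\int_\Omega\beta G_n(\bE):\beps(\bz)\dd x=\langle l,\bz\rangle\qquad\text{for all }\bz\in V\text{ and a.e.\ }t.
\end{equation}
We write $e(t)=\int_\Omega\nu_n(|\bE|)|\bE|^2\dd x$ and note that $e\ge\|\bE\|_2^2$.

\begin{lemma}\label{lem:u}
For finite $n$, equation \eqref{reg} has a unique solution $\bu\in W^{1,2}(0,T;V)\cap W^{2,2}(0,T;V^*)$ with initial values $\bu_0,\bu_1$, and
\begin{equation}\label{basic}
\sup_{[0,T]}Y_{\bu}+\int_0^Te\dd t\le C.
\end{equation}
Two solutions on $(0,t)$, with data $(\beta,l)$ and $(\tilde\beta,\tilde l)$ and arbitrary initial values, satisfy
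\begin{equation}\label{stab}
Y_{\bu-\tilde\bu}(t)+\int_0^t\|\bE-\tilde\bE\|_2^2\dd s\le C\Big[Y_{\bu-\tilde\bu}(0)+\int_0^t\|l-\tilde l\|_*^2+\|\beta-\tilde\beta\|_\infty^2\,\tilde e\dd s\Big].
\end{equation}
The constants do not depend on $\beta$ or $\tilde\beta$.
\end{lemma}

\begin{proof}
For the pair $(\bw,\bu)$, equation \eqref{reg} is the weak form of
\[
\bw_t-\diver\big(\beta G_n(\beps(\bw))\big)-\alpha\bw+\alpha^2\bu=l,\qquad\bu_t+\alpha\bu-\bw=\mathbf 0.
\]
By \eqref{mono} and Korn's inequality, Theorem \ref{thm:lions} applies with $\mathbb V=V\times H$ and $\mathbb H=H\times H$. Then \eqref{memory} gives $\bu\in W^{1,2}(0,T;V)$. Testing against $\bw$ and using \eqref{inertia}, we get
\[
\tfrac12Y_{\bu}'-\alpha Y_{\bu}+\eta e\le C\|l\|_*\sqrt e.
\]
Testing the difference of two equations against $\bw-\tilde\bw$ and using \eqref{mono2}, we get
\[
\tfrac12Y_{\bu-\tilde\bu}'-\alpha Y_{\bu-\tilde\bu}+\tfrac\eta2\|\bE-\tilde\bE\|_2^2\le C\|l-\tilde l\|_*\|\bE-\tilde\bE\|_2+\tfrac1{2\eta}\|\beta-\tilde\beta\|_\infty^2\,\tilde e.
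\]
Both estimates follow from the inequalities of Young and Gronwall.
\end{proof}

Next we solve for the phase-field function, given the displacement. Set
\[
\kappa=1-(1-C_*)\mathrm e^{-\alpha T}<1,\qquad W(\bE)=\frac1\alpha\int_0^{\min\{|\bE|,\kappa\}}r\nu(r)\dd r.
\]
The function $W$ is bounded and Lipschitz. Define $D(\bu,v)\in H^k_D$ by
\[
(D(\bu,v),\chi)_{k,2}=\int_\Omega b'(v)W(\beps(\alpha\bu))\chi+\frac{v-1}{2\epsilon}\chi+2\epsilon\nabla v\cdot\nabla\chi\dd x,\qquad\chi\in H^k_D.
\]
If $|\beps(\alpha\bu)|\le\kappa$, this is the gradient of $\mathcal E(\bu,\cdot)+\mathcal H$ at $v$. Let $K=\{\chi\in H^k_D:\chi\le0\}$.

\begin{lemma}\label{lem:v}
For $\bu\in C([0,T];V)$ there is a unique $v=\mathcal S\bu\in C^1([0,T];H^k(\Omega))$ such that $v(0)=v_0$ and, at every time,
\begin{equation}\label{kkt}
v_t\in K,\qquad(D(\bu,v)+v_t,\chi)_{k,2}\ge0\ \ (\chi\in K),\qquad(D(\bu,v)+v_t,v_t)_{k,2}=0.
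\end{equation}
There are constants $R$ and $C$, independent of $\bu$ and $\tilde\bu$, such that
\begin{equation}\label{S}
\|\mathcal S\bu\|_{C^1([0,T];H^k)}\le R,\qquad\|\mathcal S\bu-\mathcal S\tilde\bu\|_{C([0,t];H^k)}\le C\int_0^t\|\beps(\bu-\tilde\bu)\|_1\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the nearest-point projection of $H^k_D$ onto the closed convex cone $K$. By the variational characterisation of $P$, the conditions \eqref{kkt} say exactly that
\[
v_t=P(-D(\bu,v)).
\]
The map $P$ is $1$-Lipschitz and $P0=0$. Since $b'$ is Lipschitz and $H^k\subset L^\infty$, we have $\|D(\bu,v)\|_{k,2}\le C(1+\|v\|_{k,2})$ and
\[
\|D(\bu,v)-D(\tilde\bu,\tilde v)\|_{k,2}\le C\|v-\tilde v\|_{k,2}+C\|v\|_{k,2}\|\beps(\bu-\tilde\bu)\|_1.
\]
The Picard--Lindel\"of theorem gives a unique global solution, and Gronwall's inequality gives \eqref{S}.
\end{proof}

\begin{proposition}\label{prop:fix}
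For each finite $n$ there is a pair $(\bu^n,v^n)$ such that $v^n=\mathcal S\bu^n$ and $\bu^n$ is the solution from Lemma \ref{lem:u} with $\beta=\beta^n:=b(v^n)$.
\end{proposition}

\begin{proof}
For $v$ in the closed ball of radius $R$ in $C([0,T];H^k)$, solve \eqref{reg} with $\beta=b(v)$ and put $\Phi v=\mathcal S\bu$. Then $\Phi$ maps the ball into itself. By \eqref{memory}, \eqref{stab} and \eqref{basic},
\[
\|\beps(\bu-\tilde\bu)(s)\|_1\le C\|\bE-\tilde\bE\|_{L^2((0,s)\times\Omega)}\le C\|v-\tilde v\|_{C([0,s];H^k)}.
\]
Hence \eqref{S} yields
\begin{equation}\label{volterra}
\|\Phi v-\Phi\tilde v\|_{C([0,t];H^k)}\le C\int_0^t\|v-\tilde v\|_{C([0,s];H^k)}\dd s.
\end{equation}
The $j$-th iterate of $\Phi$ has Lipschitz constant at most $(CT)^j/j!$, so $\Phi$ has a fixed point.
\end{proof}

\subsection{Bounds independent of $n$}
From now on $n\ge\nu(C_*)$, so that $G_n(\beps(\bw_0))=F^{-1}(\beps(\bw_0))$. We write $\lambda^n=\nu_n(|\bE^n|)$ and $\bT^n=\lambda^n\bE^n$. By \eqref{S}, the sequence $\beta^n$ is bounded in $W^{1,\infty}(Q)$. We omit the index $n$ in the next three proofs.

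\begin{lemma}\label{lem:time}
The sequence $\bu^n$ is bounded in $W^{2,\infty}(0,T;H)\cap W^{2,2}(0,T;V)$. The sequences $\lambda^n|\bE^n|^2$, $\lambda^n$ and $|\bT^n|$ are bounded in $L^\infty(0,T;L^1(\Omega))$.
\end{lemma}

\begin{proof}
Subtracting (A3) from \eqref{reg} gives
\[
\langle\bw_t,\bz\rangle+\int_\Omega\big[\beta G_n(\bE)-\beta(0)G_n(\beps(\bw_0))\big]:\beps(\bz)\dd x=\langle l-l(0),\bz\rangle+(\bu_2+\alpha\bu_t,\bz).
\]
We have $\|l(t)-l(0)\|_*^2+\|\beta(t)-\beta(0)\|_\infty^2\le Ct$, and $\|\bu_t\|_2\le C$ by \eqref{basic}. Taking $\bz=\bw-\bw_0$ and using \eqref{mono2}, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\|\bw-\bw_0\|_2^2\le Ct+C\|\bw-\bw_0\|_2.
\]
Thus $\mu=\max_{[0,h]}\|\bw-\bw_0\|_2$ satisfies $\mu^2\le Ch^2+Ch\mu$, and so $\mu\le Ch$. Also $\|\bu(h)-\bu_0\|_2\le Ch$.

Now apply \eqref{stab} to $\bu(\cdot+h)$ and $\bu$ on $(0,T-h)$. By these bounds, (A2) and \eqref{basic}, its right-hand side is at most $Ch^2$. Therefore $\bw_t$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Together with \eqref{memory} and $\bu_{tt}=\bw_t-\alpha\bu_t$, this proves the first claim.

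Testing \eqref{reg} against $\bw$ at a fixed time now gives $\eta e\le C(\|l\|_*+\|\bu_{tt}\|_2)\sqrt e$, so $e\le C$. Finally, $\lambda\le\nu(\frac12)+4\lambda|\bE|^2$ and $|\bT|\le\lambda+\lambda|\bE|^2$.
\end{proof}

\begin{lemma}\label{lem:space}
For a.e.\ $t$, the fields $\bE^n$ and $\bT^n$ belong to $W^{1,2}_{loc}(\Omega)^{d\times d}$. For every $\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{weighted}
\int_Q\zeta^2\lambda^n|\nabla\bE^n|^2\dd x\dd t\le\int_Q\zeta^2\,\partial_i\bT^n:\partial_i\bE^n\dd x\dd t\le C(\zeta).
\end{equation}
Moreover, $\bu^n$ is bounded in $W^{1,2}(0,T;W^{2,2}_{loc}(\Omega)^d)$.
\end{lemma}

\begin{proof}
Fix a time at which $\diver(\beta\bT)=\br:=\bu_{tt}-\bff\in L^2_{loc}(\Omega)^d$. We use the distributional identity
\begin{equation}\label{second}
\partial_j\partial_mw_i=\partial_jE_{im}+\partial_mE_{ij}-\partial_iE_{jm}.
\end{equation}
The qualitative statement is the usual difference quotient argument. If $\partial^h$ is a spatial difference quotient, Korn's inequality gives
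\[
\int_\Omega\partial^h(\beta\bT):\beps(\zeta^2\partial^h\bw)\dd x=\int_\Omega\br\cdot\partial^{-h}(\zeta^2\partial^h\bw)\dd x\le M(1+\|\zeta\partial^h\bE\|_2),
\]
where $M$ may depend on $n$, $t$ and $\zeta$, but not on $h$. By \eqref{mono2} and the Lipschitz continuity of $G_n$ and $\beta$, the left-hand side is at least $\frac\eta2\|\zeta\partial^h\bE\|_2^2-M(1+\|\zeta\partial^h\bE\|_2)$. Hence $\bE,\bT\in W^{1,2}_{loc}$, and $\bw\in W^{2,2}_{loc}$ by \eqref{second}.

Applying \eqref{mono} to difference quotients along coordinate lines gives $\partial_i\bT:\partial_i\bE\ge\lambda|\nabla\bE|^2$ a.e. This is the first inequality in \eqref{weighted}. For the second, we use
\[
\int_\Omega\zeta^2\diver(\beta\bT)\cdot\Delta\bw\dd x=\int_\Omega\zeta^2\partial_i(\beta\bT):\partial_i\bE+2\zeta\beta\big[\partial_i\zeta\,\bT:\partial_i\bE-(\bT\nabla\zeta)\cdot\Delta\bw\big]\dd x.
\]
With the symmetric field $\beta\bT$ held fixed, this follows for smooth $\bw$ from two integrations by parts, and for $\bw\in W^{2,2}_{loc}$ by approximation. Since $|\Delta\bw|\le C|\nabla\bE|$, $|\bT|=\lambda|\bE|$ and $\lambda\ge1$, we obtain
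\begin{align*}
\eta\int_\Omega\zeta^2\partial_i\bT:\partial_i\bE\dd x
&\le C(\zeta)\int_\Omega|\zeta||\nabla\bE|\big(|\zeta\br|+\lambda|\bE|\big)\dd x\\
&\le C(\zeta)\Big(\int_\Omega\zeta^2\lambda|\nabla\bE|^2\dd x\Big)^{1/2}\big(\|\zeta\br\|_2^2+e\big)^{1/2}.
\end{align*}
Absorbing the integral on the right and integrating in time proves \eqref{weighted}. By \eqref{second}, $\bw$ is bounded in $L^2(0,T;W^{2,2}_{loc})$. The last claim follows from \eqref{memory} and (A1).
\end{proof}

The next bound is needed only for part (v). The interpolation is that of \cite[Lemma 3.10]{P}.

\begin{lemma}\label{lem:higher}
If $\delta>0$ and $a+\delta<\frac2d$, then $\bT^n$ is bounded in $L^{1+\delta}((0,T)\times B)$ for every ball $B\Subset\Omega$.
\end{lemma}

\begin{proof}
We have $|\bE|=\rho(|\bT|)$, where $\rho(s)=s/\min\{(1+s^a)^{1/a},n\}$ satisfies $\rho'(s)\ge c(1+s)^{-1-a}$. Since $\bT$ is a positive multiple of $\bE$, their values at any two points satisfy
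\[
(\bT-\tilde\bT):(\bE-\tilde\bE)\ge(|\bT|-|\tilde\bT|)(|\bE|-|\tilde\bE|).
\]
Hence $\partial_i\bT:\partial_i\bE\ge c|\nabla\theta|^2$ for $\theta=(1+|\bT|)^{(1-a)/2}$. By Lemmas \ref{lem:time} and \ref{lem:space}, $\theta$ is bounded in $L^2(0,T;W^{1,2}(B))$. With $\gamma=a+\delta<\frac2d$, the inequalities of H\"older and Sobolev give
\[
\int_B(1+|\bT|)^{1+\delta}\dd x\le\|\theta\|_{L^{2/(1-\gamma)}(B)}^2\,\big\|1+|\bT|\big\|_1^\gamma\le C\|\theta\|_{W^{1,2}(B)}^2.
\]
It remains to integrate in time.
\end{proof}

\subsection{The limit $n\to\infty$}
We now prove Theorem \ref{thm:main}. Along a subsequence, $\bu^n$ converges weakly or weakly-* in the spaces of Lemmas \ref{lem:time} and \ref{lem:space}. The limit $\bu$ has the required regularity and initial values.

The sequence $\bw^n$ is bounded in $W^{1,2}(Q)$, and $\bE^n$ is bounded in $L^2(Q)\cap W^{1,2}_{loc}(Q)$. By Rellich's theorem we may assume that
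\[
\bw^n\to\bw\ \text{ in }L^2(Q),\qquad\bE^n\to\bE\ \text{ a.e.\ and in }L^1(Q).
\]
By \eqref{memory} and \eqref{S}, $v^n\to v:=\mathcal S\bu$ in $C([0,T];H^k)$. In particular, $\beta^n\to\beta:=b(v)$ uniformly.

The map $\nu:[0,\infty)\to[1,\infty]$ is continuous, so $\lambda^n\to\lambda:=\nu(|\bE|)$ a.e. By Fatou's lemma, $\lambda\in L^\infty(0,T;L^1(\Omega))$. Thus $|\bE|<1$ a.e., and
\[
\bT^n\to\bT:=\lambda\bE=F^{-1}(\bE)\quad\text{a.e.\ in }Q,\qquad|\bT|\le\lambda.
\]
This proves (i) and the integrability of $\bT$. Part (v) follows from Lemma \ref{lem:higher} and Fatou's lemma. Next, \eqref{memory} gives
\begin{equation}\label{safe}
|\beps(\alpha\bu(t))|\le\mathrm e^{-\alpha t}C_*+1-\mathrm e^{-\alpha t}\le\kappa.
\end{equation}
So $D(\bu,v)$ is the gradient of the strictly convex functional $\mathcal E(\bu,\cdot)+\mathcal H$, and the inequality in \eqref{kkt} gives (ii).

It remains to prove (iii), (iv) and uniqueness. For (iii), pointwise convergence is not enough, because $\bT^n$ could concentrate. The second truncation deals with this.

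\begin{proposition}\label{prop:eq}
The triple $(\bu,\bT,v)$ satisfies \textup{(iii)}.
\end{proposition}

\begin{proof}
Put $\br^n=\bu^n_{tt}-\bff$ and $\br=\bu_{tt}-\bff$, and let $1\le m<n$. For a.e.\ $t$, the field $\beta^nG_m(\bE^n)$ lies in $W^{1,2}_{loc}$. It equals $\beta^n\bT^n$ where $\lambda^n\le m$, and $m\beta^n\bE^n$ elsewhere. Sobolev functions that agree on a measurable set have the same gradient a.e.\ on that set. Hence
\[
\diver\big(\beta^nG_m(\bE^n)\big)-\br^n=\mathbf 1_{\{\lambda^n>m\}}\big(m\diver(\beta^n\bE^n)-\br^n\big).
\]
The right-hand side is bounded in modulus by
\[
C\sqrt m\,\mathbf 1_{\{\lambda^n>m\}}\Big(\sqrt{\lambda^n}\,|\nabla\bE^n|+\sqrt{\lambda^n}\,|\bE^n|+|\br^n|\Big).
\]
By Lemmas \ref{lem:time} and \ref{lem:space}, the bracket is bounded in $L^2_{loc}(Q)$. For $\bz\in C_c^\infty(Q)^d$, the Cauchy--Schwarz inequality therefore gives
\[
\Big|\int_Q\beta^nG_m(\bE^n):\beps(\bz)+\br^n\cdot\bz\dd x\dd t\Big|^2\le C(\bz)\,m\,|\{\lambda^n>m\}|.
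\]
Let $n\to\infty$ with $m$ fixed. Since $G_m$ is Lipschitz, $\bE^n\to\bE$ in $L^1(Q)$ and $\lambda^n\to\lambda$ a.e., we obtain
\[
\Big|\int_Q\beta G_m(\bE):\beps(\bz)+\br\cdot\bz\dd x\dd t\Big|^2\le C(\bz)\,m\,|\{\lambda\ge m\}|\le C(\bz)\int_{\{\lambda\ge m\}}\lambda\dd x\dd t.
\]
As $m\to\infty$, the right-hand side tends to zero because $\lambda\in L^1(Q)$. Also $G_m(\bE)\to\bT$ in $L^1(Q)$ by dominated convergence. Thus $\diver(\beta\bT)=\br$ in distributions on $Q$.

By separability, \eqref{weak} holds for a.e.\ $t$ and all $\bz\in C_c^\infty(\Omega)^d$. Lemma \ref{lem:dense} and dominated convergence extend it to $Z$. For $\bz\in C^1_D(\overline\Omega)^d$, define
\[
\langle\tilde\bg(t),\bz\rangle=\langle l,\bz\rangle-(\bu_{tt},\bz)-\int_\Omega\beta\bT:\beps(\bz)\dd x.
\]
This expression is measurable in $t$ and bounded by $C\|\bz\|_{1,\infty}$ for a.e.\ $t$. It vanishes if $\bz=\mathbf 0$ on $\partial\Omega$, since then $\bz\in Z$. So it depends only on the trace of $\bz$ and defines an element of $L^\infty_{w^*}(0,T;(C^1_0(\Gamma_N)^d)^*)$, which is zero if $\Gamma_N=\emptyset$.
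\end{proof}

\begin{proposition}\label{prop:energy}
The triple $(\bu,\bT,v)$ satisfies \textup{(iv)}. If $\Gamma_N=\emptyset$, it is unique.
\end{proposition}

\begin{proof}
By \eqref{safe}, the chain rule applies to $\mathcal E(\bu,v)$. It shows that the left-hand side of \eqref{energy} minus $\mathcal F(0)$ equals
\begin{equation}\label{defect}
\int_0^t\Big[(\bu_{tt},\bu_t)+\int_\Omega\beta\bT:\beps(\bu_t)\dd x-\langle l,\bu_t\rangle\Big]\dd s+\int_0^t(D(\bu,v)+v_t,v_t)_{k,2}\dd s.
\end{equation}
The second integral vanishes by \eqref{kkt}. If $\Gamma_N=\emptyset$, then $\bu_t(s)\in Z$ because $|\beps(\bu_t)|\le2$. The first integral then vanishes by \eqref{weak}, which proves the equality.

In general, test \eqref{reg} against $\bw^n-\alpha\bu$, where $\bu$ is the limiting displacement:
\begin{equation}\label{fatou}
\int_0^t\!\!\int_\Omega\beta^n\bT^n:(\bE^n-\beps(\alpha\bu))\dd x\dd s=\int_0^t\langle l,\bw^n-\alpha\bu\rangle-(\bu^n_{tt},\bw^n-\alpha\bu)\dd s.
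\end{equation}
The right-hand side converges to $\int_0^t\langle l,\bu_t\rangle-(\bu_{tt},\bu_t)\dd s$. The integrand on the left converges a.e.\ to $\beta\bT:\beps(\bu_t)$. It is uniformly bounded below, since
\[
\bT^n:(\bE^n-\beps(\alpha\bu))\ge|\bT^n|\,(|\bE^n|-\kappa)\ge-\nu(\kappa).
\]
By Fatou's lemma, the first integral in \eqref{defect} is non-positive. This proves (iv).

Finally, let $\Gamma_N=\emptyset$ and consider any triple as in the theorem. It satisfies \eqref{safe}. By \eqref{weak} and the energy equality, the second integral in \eqref{defect} vanishes for every $t$. Together with (i) and (ii), this gives \eqref{kkt}, so $v=\mathcal S\bu$. For two such triples, $\bw-\tilde\bw$ takes values in $Z$ and $\tilde e\le\|\tilde\bT\|_1$. Hence the proofs of \eqref{stab} and \eqref{volterra} apply with $n=\infty$, $\Phi v=v$ and $\Phi\tilde v=\tilde v$. Gronwall's inequality gives $v=\tilde v$. Then \eqref{stab} gives $\bu=\tilde\bu$, and so $\bT=\tilde\bT$.
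\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:conv}
Our approximations converge in each of the senses listed in \cite[Theorem 3.2]{P}. Strong convergence of the stresses was not needed, but it follows. In the range of part (v), Lemma \ref{lem:higher} with a slightly larger $\delta$ gives $\bT^n\to\bT$ in $L^{1+\delta}(0,T;L^{1+\delta}_{loc})$. If $\Gamma_N=\emptyset$, there is no loss in Fatou's lemma in \eqref{fatou}, so the integrands on the left converge in $L^1(Q)$. They dominate $c|\bT^n|-C$, and Vitali's theorem gives $\bT^n\to\bT$ in $L^1(Q)$.

The same reasoning shows that (A3) is necessary when $\Gamma_N=\emptyset$. For a solution as in the theorem, test \eqref{weak} against $\bw(t)-\bw_0$, which tends to zero in $V$ as $t\to0$. As above, $\bT(t)\to F^{-1}(\beps(\bw_0))$ in $L^1(\Omega)$ along a sequence $t\to0$ on which $\bu_{tt}(t)$ converges weakly in $H$. The limit of \eqref{weak} is (A3).
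\end{remark}

\section{The fracture problem with $p$-growth}\label{sec:p}

Now let $1<p<\infty$, $q=\frac p{p-1}$, $F(\bT)=|\bT|^{p-2}\bT$, $\varphi^*(\bE)=|\bE|^q/q$ and $b(v)=v^2+\eta$. There is no rate-dependent term. Put $\mathcal A=\mathcal E+\mathcal H$ and $V_q=W^{1,q}_D(\Omega)^d\cap H$. We call $v\in H^1_{D+1}$ \emph{stable at} $\bu$ if it minimises $\mathcal A(\bu,\cdot)$ on $\{y\in H^1_{D+1}:y\le v\}$.

The next result contains \cite[Theorems 2.1 and 2.2]{P}. For $p>2$, it also gives the continuity of $v$ and the energy equality at every time. The Riemann sum argument follows \cite{LOS,P}. Deriving regularity in time from convexity is an idea from the theory of rate-independent systems \cite{TM}.

\begin{theorem}
Let $l\in C^1([0,T];(W^{1,q}_D(\Omega)^d)^*)$ and $\bu_0,\bu_1\in V_q$, and let $v_0$ be stable at $\bu_0$ with $0\le v_0\le1$. There exist
\[
\bu\in W^{2,2}(0,T;H)\cap W^{1,\infty}(0,T;V_q),\qquad\bT=F^{-1}(\bE)\in L^\infty(0,T;L^p(\Omega)^{d\times d}),
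\]
and a non-increasing $v\in C([0,T];H^1(\Omega))$, with $(\bu,\bu_t,v)(0)=(\bu_0,\bu_1,v_0)$, such that \eqref{weak} holds for a.e.\ $t$ and all $\bz\in V_q$. For every $t$, the function $v(t)$ is stable at $\bu(t)$, and \eqref{energy}, without the term $\|v_t\|_{k,2}^2$, is an equality. If $p\le2$, then $v\in W^{1,\infty}(0,T;H^1(\Omega))$.
\end{theorem}

\begin{proof}
We write $\psi=\alpha^{-1}\varphi^*(\beps(\alpha\bu))$, so that $\psi_t=F^{-1}(\beps(\alpha\bu)):\beps(\bu_t)$.

\emph{Approximation.} Choose increasing finite-dimensional subspaces $X_n\subset V_q$ that contain $\bu_0,\bu_1$ and have dense union. Let $t_j=jT/n$. On $[t_j,t_{j+1})$, set $v^n=v_j$ and let $\bu^n$ solve the Galerkin form of \eqref{weak} in $X_n$, with $\bu^n,\bu^n_t$ continuous in time. Then let $v_{j+1}$ minimise $\mathcal A(\bu^n(t_{j+1}),\cdot)$ on $\{y\in H^1_{D+1}:y\le v_j\}$. This exists by the direct method. It can be taken non-negative, because passing to the positive part does not increase $\mathcal A$. The last minimiser defines $v^n(T)$.

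Peano's theorem solves the Galerkin system locally. Test it against $\bw^n_t$. Since $b(v^n)$ does not increase at the nodes,
\begin{align*}
\int_0^t\|\bu^n_{tt}\|_2^2\dd s+\frac\alpha2\|\bu^n_t(t)\|_2^2+\frac\eta q\|\bE^n(t)\|_q^q
&\le C+\langle l(t),\bw^n(t)\rangle-\int_0^t\langle l_t,\bw^n\rangle\dd s\\
&\le C+C\max_{[0,t]}\|\bE^n\|_q.
\end{align*}
So $\bu^n$ exists on $[0,T]$ and, by \eqref{memory}, is bounded in the spaces of the theorem. Since each minimisation does not increase $\mathcal A$,
\begin{equation}\label{upper}
\mathcal A(\bu^n(t),v^n(t))\le\mathcal A(\bu_0,v_0)+\int_0^t\!\!\int_\Omega b(v^n)\psi^n_t\dd x\dd s\le C.
\end{equation}

\emph{Convergence.} Helly's theorem states that maps from $[0,T]$ to a compact metric space, of uniformly bounded variation, have a pointwise convergent subsequence. The $v^n(t)$ are bounded in $H^1$, and $v^n$ has variation at most $|\Omega|$ in $L^1$. So, along a subsequence, $v^n(t)\to v(t)$ in $L^1$ and weakly in $H^1$ for every $t$, with $v$ non-increasing and $0\le v\le1$. We may also assume that $\bu^n\to\bu$ weakly-*, and that $b(v^n)F^{-1}(\bE^n)\rightharpoonup\boldsymbol\sigma$ in $L^p(Q)$. Then \eqref{weak} holds on $V_q$ with $\boldsymbol\sigma$ in place of $b(v)\bT$.

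Test the approximate and limiting equations against $\mathrm e^{-2\alpha t}\bw^n$ and $\mathrm e^{-2\alpha t}\bw$, respectively. By \eqref{inertia}, the inertial term is
\[
\tfrac12\mathrm e^{-2\alpha T}Y_{\bu}(T)-\tfrac12Y_{\bu}(0)+2\alpha^3\int_0^T\mathrm e^{-2\alpha t}\|\bu\|_2^2\dd t,
\]
which is weakly lower semicontinuous for fixed initial data. Since $b(v^n)F^{-1}(\bE)$ converges strongly in $L^p(Q)$, it follows that
\[
\limsup_{n\to\infty}\int_Q\mathrm e^{-2\alpha t}b(v^n)\big(F^{-1}(\bE^n)-F^{-1}(\bE)\big):(\bE^n-\bE)\dd x\dd t\le0.
\]
The integrand is at least $c(|\bE^n|+|\bE|)^{q-2}|\bE^n-\bE|^2$. Using H\"older's inequality if $q<2$, we get $\bE^n\to\bE$ in $L^q(Q)$, and so $\boldsymbol\sigma=b(v)\bT$. By \eqref{memory}, $\psi^n\to\psi$ in $C([0,T];L^1)$ and $\psi^n_t\to\psi_t$ in $L^1(Q)$.

\emph{Stability.} Let $\chi\in H^1_D\cap L^\infty$ with $\chi\le0$, and let $t_j$ be the last node not exceeding $s$. Then $\partial_v\mathcal A(\bu^n(t_j),v^n(s))(\chi)\ge0$, and this inequality passes to the limit. Since $\mathcal A$ is quadratic in $v$,
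\begin{equation}\label{quad}
\mathcal A(\bu(s),v(s)+\chi)-\mathcal A(\bu(s),v(s))\ge\int_\Omega\psi(s)\chi^2\dd x+c\|\chi\|_{1,2}^2.
\end{equation}
Any competitor can be replaced by its positive part, so $v(s)$ is stable at $\bu(s)$.

\emph{Energy.} Let $A(t)=\mathcal A(\bu(t),v(t))$. For $s<t$, the choice $\chi=v(t)-v(s)$ in \eqref{quad} gives
\begin{equation}\label{lower}
A(t)-A(s)-\int_s^t\!\!\int_\Omega b(v(t))\psi_t(\tau)\dd x\dd\tau\ge\int_\Omega\psi(s)\chi^2\dd x+c\|\chi\|_{1,2}^2\ge0.
\end{equation}
Sum this over partitions whose mesh tends to zero. Being monotone, $v$ is continuous into $L^1$ outside a countable set. Dominated convergence thus gives $A(t)-A(0)\ge\int_0^t\int_\Omega b(v)\psi_t\dd x\dd\tau$. The limit of \eqref{upper} is the reverse inequality, so equality holds. Combining this with \eqref{weak} for $\bz=\bu_t$ gives the energy equality.

\emph{Regularity.} Insert this identity for $A$ into \eqref{lower}. For $s\le\tau\le t$ we have $0\le b(v(\tau))-b(v(t))\le2|\chi|$. Therefore
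\[
\|\chi\sqrt{\psi(s)}\|_2^2+c\|\chi\|_{1,2}^2\le2\int_s^t\!\!\int_\Omega|\chi||\psi_t|\dd x\dd\tau.
\]
The right-hand side is at most $C(t-s)$, so $v$ is continuous into $H^1$. If $q\ge2$, H\"older's inequality shows that $\partial_t\sqrt\psi\in L^\infty(0,T;L^2(\Omega))$. Since $|\chi|\le1$, the right-hand side is then at most
\[
C\int_s^t\|\chi\sqrt{\psi(\tau)}\|_2\dd\tau\le C(t-s)\big(\|\chi\sqrt{\psi(s)}\|_2+t-s\big).
\]
Young's inequality gives $\|v(t)-v(s)\|_{1,2}\le C(t-s)$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:dense}}
Extend $\bz$ by zero to $\mathbb R^d$. For each fixed $i$, the derivative $\partial z_i/\partial x_i$ is a diagonal entry of $\beps(\bz)$. Integrating it along coordinate lines shows that $\bz\in L^\infty$.

Take a finite smooth partition of unity on $\overline\Omega$ in which each member $\theta$ is supported either in $\Omega$ or in a cylinder where $\Omega$ lies above a Lipschitz graph. Since $|\beps(\theta\bz)|\le|\theta||\beps(\bz)|+|\nabla\theta||\bz|$, each piece $\theta\bz$ has a bounded symmetric gradient. A small upward translation moves the support of each boundary piece into $\Omega$. Now mollify all pieces at a smaller scale and add them. Translation and mollification converge in $W^{1,2}$ and do not increase the $L^\infty$ norm of the symmetric gradient, so these sums have the required properties. \qed

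\end{document}
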